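\documentclass[12pt,letterpaper]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\kk}{\Bbbk}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\init}{\operatorname{in}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\dk}{\partial_{k+1}}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=.2\baselineskip}

\title[The upper bound of the $g$-theorem]{Equality and stability in the upper bound of the $\boldsymbol{g}$-theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

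\begin{document}
\begin{abstract}
We prove a structure theorem for simplicial polytopes and spheres that are close to the upper bound of the $g$-theorem. If the $k$th Macaulay defect is $\delta$, then the affine $k$-stresses are supported, up to codimension $O(\delta+1)$, on a nearly neighborly set of vertices of the least possible size, and all but $O(\delta+1)$ of the other vertices have links with $g_k=0$. When $g_{k+1}$ is as large as Macaulay's theorem allows, we obtain an exact decomposition, extending the one behind the generalized lower bound theorem of Murai--Nevo.
\end{abstract}
\maketitle

\section{Introduction}

The $g$-theorem \cite{Stanley,BilleraLee} characterizes the $g$-vectors of simplicial $d$-polytopes by two families of inequalities: the lower bounds $g_k\geq0$ for $k\leq\lfloor\frac d2\rfloor$, and Macaulay's upper bounds \cite{Macaulay} for $g_{k+1}$ in terms of $g_k$. To state the latter, expand a positive integer $c$ as $\sum_{i=j}^k\binom{a_i}{i}$ with $a_k>\dots>a_j\geq j\geq1$, and put
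\[
 c^{\langle k\rangle}:=\sum_{i=j}^k\binom{a_i+1}{i+1},
 \qquad
 \partial_k(c):=\sum_{i=j}^k\binom{a_i-1}{i-1}.
\]
Both functions are set to zero at $c=0$. The upper bound reads $g_{k+1}\leq g_k^{\langle k\rangle}$. Equivalently, the \emph{Macaulay defect}
\[
 \delta_k:=g_k-\dk(g_{k+1})
\]
is nonnegative. The same inequalities hold for homology spheres over $\mathbb F_2$ \cite{Adiprasito,PP,APP,KaruXiao}, which we simply call \emph{spheres}.

Equality in the lower bound is well understood. By a theorem of Murai--Nevo \cite{MN}, a simplicial $d$-polytope has $g_k=0$ exactly when it is \emph{$(k-1)$-stacked}, that is, when it can be triangulated without new faces of dimension at most $d-k$. For the upper bound, Kalai \cite{Kalai} predicted a geometric obstruction: $\delta_k$ tends to infinity along every sequence of simplicial polytopes converging to a smooth convex body. Hakavuori \cite{Hakavuori} recently proved this, building on work of Adiprasito--Nevo--Samper \cite{ANS}. He showed that $s$ affine $k$-stresses lying far from each other force $\delta_k\geq s-\dk(s)$.

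This leaves open what a polytope with small defect looks like. There is an evident source of examples. Call a set of vertices \emph{$(k+1)$-neighborly} if all its subsets with at most $k+1$ elements are faces. A $(k+1)$-neighborly polytope has $\delta_k=0$, and for $k\geq2$ the defect does not change when $(k-1)$-stacked polytopes are glued to it along facets. Our main result says that every sphere has a similar structure, with an error linear in its defect.

Let $n_k$ be the least integer $n\geq d+1$ such that
\[
 g_{k+1}\leq\binom{n-d+k-1}{k+1}.
\]
The right side is $g_{k+1}$ of the cyclic $d$-polytope on $n$ vertices, so $n_k$ is the least number of vertices compatible with the value of $g_{k+1}$. Affine stresses are taken in generic coordinates, see Section~\ref{sec:stress}. Those of degree $k$ form a vector space of dimension $g_k$.

\begin{theorem}\label{mainthm}
For every $d$ there is a constant $C$ with the following property. Let $1\leq k\leq\lfloor\frac d2\rfloor-1$, and let $\Delta$ be the boundary of a simplicial $d$-polytope, or any $(d-1)$-sphere. Then $\Delta$ has a set $W$ of exactly $n_k$ vertices such that
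\begin{enumerate}
\item the affine $k$-stresses supported on $W$ have codimension at most $C(\delta_k+1)$ among all affine $k$-stresses,
\item all but at most $Cn_k(n_k^{k-1}+\delta_k)$ of the $(k+1)$-subsets of $W$ are faces, and
\item all but at most $C(\delta_k+1)$ of the vertices $v\notin W$ satisfy $g_k(\lk v)=0$.
\end{enumerate}
\end{theorem}

For a polytope, the condition in (iii) means that the vertex figure is $(k-1)$-stacked. Let $\nu_k$ be the number of vertices with $g_k(\lk v)>0$. If $g_{k+1}>0$, then Theorem~\ref{mainthm} and Lemma~\ref{lem:links} give the purely combinatorial statement
\begin{equation}\label{eq:nu}
 n_k\leq\nu_k\leq n_k+C(\delta_k+1).
\end{equation}

The linear dependence on $\delta_k$ is optimal. Let $k\geq2$, and let $Q_j$ be the free sum of a $j$-simplex and a $(d-j)$-simplex. A connected sum of a cyclic polytope on $n\geq d+2$ vertices with $s$ copies of $Q_k$ has $n_k=n$, $\delta_k=s$ and $\nu_k\geq n+s$, and the codimension in (i) is at least $s$ for every $W$. The term $+1$ is needed as well: a connected sum with one copy of $Q_{k+1}$ has $\delta_k=0$, $n_k=n+1$ and $\nu_k=n+2$.

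The equality $g_{k+1}=g_k^{\langle k\rangle}$ is stronger than $\delta_k=0$, and in this case there is a description with no error term.

\begin{theorem}\label{thm:equality}
Let $\Delta$ and $k$ be as in Theorem~\ref{mainthm}, and assume that $g_{k+1}=g_k^{\langle k\rangle}$. Let $g_k=\sum_{i=j}^k\binom{a_i}{i}$ be the expansion above, empty if $g_k=0$. Let $\Gamma$ be the complex of all $k$-neighborly sets of vertices of $\Delta$. Then
\begin{enumerate}
\item $\Gamma$ has the same $k$-skeleton as $\Delta$,
\item $\Gamma$ is acyclic, its $d$-skeleton is Cohen--Macaulay of dimension $d$, and its induced subcomplexes have no reduced homology in dimensions $\geq k-1$,
\item for every $e\geq0$, the number of facets of $\Gamma$ with $d+2+e$ vertices is at most the number of indices $i$ with $a_i-i=e$, with equality for $e=a_k-k$, and
\item every affine $k$-stress of $\Delta$ is supported on the union of the facets of $\Gamma$ with more than $d+1$ vertices.
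\end{enumerate}
\end{theorem}

Homology is taken over $\mathbb R$ for polytopes and over $\mathbb F_2$ for spheres. If $\Delta=\partial P$, then acyclicity implies that the natural map from $\Gamma$ to $P$ is onto. Thus $P$ is a union of $d$-simplices and of at most $k$ polytopes that are $(k+1)$-neighborly, and all pieces have their $k$-skeleta in $\partial P$. For $g_k=0$ there are only simplices, and we recover the Cohen--Macaulay complex of \cite{MN}. If $(g_k,g_{k+1})$ agrees with the corresponding pair for a cyclic polytope on $n\geq d+2$ vertices, then there is exactly one large piece, and it has $n$ vertices.

Some related results should be mentioned. Novik--Zheng \cite{NZ} study the structure of spheres with $g_k=1$. For families of sets, the support of families with minimal shadow was studied by M\"ors \cite{Mors} and F\"uredi--Griggs \cite{FG}, and Keevash \cite{Keevash} proved a stability version of the Kruskal--Katona theorem. We use an asymptotic form of his theorem. It gives an error $o(g_k)$ in Theorem~\ref{mainthm}(i), and most of the work goes into reducing this to $O(\delta_k+1)$. We do not estimate $C$, and we do not classify all spheres with $\delta_k=0$.

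The proof of Theorem~\ref{mainthm} goes as follows. When $\delta_k$ is small compared to $g_k$, the initial monomials of the stresses locate an almost neighborly set. We replace it by a set $X$ that consists of the vertices of almost full degree. Let $M$ and $N$ be the dimensions of the spaces of $k$- and $(k+1)$-stresses supported on $X$. Adding the other vertices one at a time increases these dimensions by numbers $b_i$ and $c_i$, and
\begin{equation}\label{eq:split}
 \delta_k=\bigl[M-\dk(N)\bigr]
 +\Bigl[\sum_ib_i-\dk\Bigl(N+\sum_ic_i\Bigr)+\dk(N)\Bigr].
\end{equation}
By Lemma~\ref{lem:merge}, the second bracket controls all the $b_i$ but one. By Lemma~\ref{lem:upper}, the first bracket controls the number of vertices by which $X$ is too large. The one exceptional vertex is handled with Green's hyperplane restriction theorem. Finally, Lemma~\ref{lem:links} builds new stresses from stresses in vertex stars, and this turns (i) into (iii).

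Theorem~\ref{thm:equality} is proved in Section~\ref{sec:equality}, by combining the strategy of \cite{MN} with Gotzmann's theorems. In Section~\ref{sec:smooth} we return to smooth convex bodies. We recover Hakavuori's bound up to a constant factor, and show that Kalai's conditions are the only restrictions on the $g$-vectors of an approximating sequence.

\section{Shadows}\label{sec:shadows}

In this section $k\geq2$ is fixed and $\beta:=\frac{k-1}{k}$. The shadow $\partial\cF$ of a set $\cF$ of degree-$j$ monomials is the set of their divisors of degree $j-1$. By Macaulay's theorem, $|\partial\cF|\geq\partial_j(|\cF|)$. Equality holds for initial segments of the colexicographic order, and their shadows are again initial segments. In particular, $\partial_j$ is nondecreasing and subadditive. The definition gives
\begin{equation}\label{eq:asym}
 \partial_j(c)\sim\frac{(j!\,c)^{(j-1)/j}}{(j-1)!}\qquad\text{as }c\to\infty.
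\end{equation}
Write $T_w:=\binom{w+k-1}{k}$, so that $T_1+\dots+T_w=\binom{w+k}{k+1}$. For $0\leq c\leq T_w$, the definition also gives
\begin{equation}\label{eq:step}
 \dk(T_1+\dots+T_{w-1}+c)=T_{w-1}+\partial_k(c).
\end{equation}

\begin{lemma}\label{lem:numerics}
\leavevmode
\begin{enumerate}
\item If $j\geq2$ and $0\leq c\leq\partial_j(b)$, then $\partial_j(b+c)\leq\partial_j(b)+\partial_{j-1}(c)$.
\item There are $0<\varepsilon_0\leq1$ and $C_0$, depending only on $k$, such that
\[
 \partial_k(b+c)\leq\partial_k(b)+\tfrac12\partial_k(c)+C_0
 \qquad\text{whenever }0\leq c\leq\varepsilon_0b.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let $\cF$ be the initial segment of size $b$ in degree $j$, let $\cG\subseteq\partial\cF$ be the initial segment of size $c$ in degree $j-1$, and let $z$ be a new variable. Then $\cF\cup z\cG$ has $b+c$ elements, and its shadow is $\partial\cF\cup z\,\partial\cG$.

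For (ii), the case $c\leq\partial_k(b)$ follows from (i), since $\partial_{k-1}(c)=o(\partial_k(c))$. Otherwise, split $c$ into at most $2c/\partial_k(b)$ parts of size at most $\partial_k(b)$, and add them one at a time. By (i) and \eqref{eq:asym},
\[
 \partial_k(b+c)-\partial_k(b)\leq\frac{2c}{\partial_k(b)}\,\partial_{k-1}(\partial_k(b))
 =O(cb^{-1/k})=O\bigl((c/b)^{1/k}\partial_k(c)\bigr).
\]
This is at most $\frac12\partial_k(c)$ if $\varepsilon_0$ is small.
\end{proof}

Part (i) describes the cost of adding monomials divisible by one new variable. The next lemma says that using several new variables, none of them close to its capacity, wastes a fixed proportion of the cost of all but one of them.

\begin{lemma}\label{lem:merge}
For every $0<\eta<1$ there are $0<\gamma<1$ and $C_1$ with the following property. If $\dk(N)\geq C_1$ and $(1-\eta)\dk(N)\geq c_1\geq\dots\geq c_s\geq0$, then
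\[
 \dk\Bigl(N+\sum_{i=1}^sc_i\Bigr)\leq\dk(N)+\partial_k(c_1)+(1-\gamma)\sum_{i=2}^s\partial_k(c_i)+C_1.
\]
\end{lemma}

\begin{proof}
Set $T:=\dk(N)$ and
\[
 \Psi(c):=\max_{N'\geq N}\bigl(\dk(N'+c)-\dk(N')\bigr).
\]
The function $\Psi$ is nondecreasing and subadditive, and Lemma~\ref{lem:numerics}(i) gives $\Psi(c)\leq\partial_k(c)$ for $c\leq T$. We claim that there are $0<\gamma_0<1$ and $c_0$, depending only on $k$ and $\eta$, such that
\begin{equation}\label{eq:pair}
 \Psi(b+c)\leq\partial_k(b)+(1-\gamma_0)\partial_k(c)
 \qquad\text{for }c_0\leq c\leq b\leq(1-\eta)T.
\end{equation}

If $b+c\leq T$ and $c\leq\varepsilon_0b$, this follows from Lemma~\ref{lem:numerics}(ii). If $b+c\leq T$ and $c>\varepsilon_0b$, then $b$ and $c$ are comparable, and the claim follows from \eqref{eq:asym} and $(b+c)^\beta\leq b^\beta+\beta c^\beta$. If $b+c>T$, then $c>\eta T$ and
\[
 \Psi(b+c)\leq\partial_k(T)+\partial_k(b+c-T).
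\]
By strict concavity, $x^\beta+y^\beta-1-(x+y-1)^\beta$ has a positive minimum on the compact set given by $x,y\leq1-\eta$ and $x+y\geq1$. Together with \eqref{eq:asym}, this proves \eqref{eq:pair}.

Let $c_1,\dots,c_p$ be the terms that are at least $c_0$. We apply \eqref{eq:pair} to the pairs $(c_1,c_2),(c_3,c_4),\dots$ among them. As $c_{2i+1}\leq c_{2i}$, subadditivity gives
\[
 \Psi(c_1+\dots+c_p)\leq\partial_k(c_1)+\Bigl(1-\frac{\gamma_0}{2}\Bigr)\sum_{i=2}^p\partial_k(c_i).
\]
Suppose that $r$ of the remaining terms are nonzero. Each of them has $\partial_k(c_i)\geq1$. Fix $L\geq1$ with $\partial_k(L)\leq L/(2c_0)$. We may assume $T\geq L$, and then
\[
 \Psi(c_{p+1}+\dots+c_s)\leq\Bigl(\frac{rc_0}{L}+1\Bigr)\partial_k(L)\leq\frac r2+\partial_k(L).
\]
Adding the last two inequalities proves the lemma with $\gamma=\gamma_0/2$.
\end{proof}

We also need two facts about families of sets. The first is an asymptotic form of Keevash's theorem \cite{Keevash}. We include a short proof by entropy, in the spirit of \cite{EFKY}.

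\begin{lemma}\label{lem:rough}
Let $a\to\infty$, and let $\cF$ be a family of $(1+o(1))a^{k+1}/(k+1)!$ sets of size $k+1$ whose shadow has at most $(1+o(1))a^k/k!$ members. Then some set $U$ with $|U|\sim a$ contains all but $o(a^{k+1})$ members of $\cF$.
\end{lemma}

\begin{proof}
Let $\rho$ be the uniform distribution on the ordered members of $\cF$, let $\pi$ be the distribution of one coordinate, and let $H_j$ be the entropy of $j$ coordinates. By symmetry and submodularity, $H_j-H_{j-1}$ is nonincreasing in $j$. We have $H_{k+1}=(k+1)\log a+o(1)$ and $H_k\leq k\log a+o(1)$. Hence every increment is at least $\log a-o(1)$, and $H_1=\log a+o(1)$.

The relative entropy of $\rho$ with respect to $\pi^{\otimes(k+1)}$ is $(k+1)H_1-H_{k+1}=o(1)$. By Pinsker's inequality, the total variation distance of these distributions tends to zero. So if $Y_1,\dots,Y_{k+1}$ are independent with distribution $\pi$, then $\prod_i(a\pi(Y_i))\to1$ in probability. Resampling $Y_1$ shows that the ratio of two independent factors tends to $1$, and therefore $a\pi(Y_1)\to1$ in probability. Thus there is a set $U$ with $\pi(U)\to1$ on which $\pi\sim1/a$ uniformly. It has $|U|\sim a$, and a union bound finishes the proof.
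\end{proof}

The second fact improves the trivial bound for the upper shadow when all degrees are small.

\begin{lemma}\label{lem:upper}
Let $\cM$ be a family of $k$-subsets of an $n$-set $X$, and assume that every point lies in at most $\eta n^{k-1}/(k-1)!$ of them. Then the number of $(k+1)$-subsets of $X$ containing a member of $\cM$ is at least
\[
 \Bigl(\frac{n}{k-1+(k+2)\eta}-k\Bigr)|\cM|.
\]
\end{lemma}

\begin{proof}
We may assume that $\cM$ is nonempty. Let $f$ be the indicator function of the ordered members of $\cM$ on the uniform probability space $X^k$, and let $\mu:=\E f=k!\,|\cM|/n^k$. Write $f=\sum_{S\subseteq[k]}f_S$ for its orthogonal (Efron--Stein) decomposition \cite[Section~8.3]{ODonnell}. The conditional expectation of $f$ given one coordinate is at most $\eta$, so $\|f_S\|^2\leq\eta\mu$ for $|S|\leq1$. If $\E_i$ averages over the $i$th coordinate, then
\[
 k\|\E_1f\|^2=\sum_{i=1}^k\|\E_if\|^2=\sum_S(k-|S|)\|f_S\|^2\leq(k-2)\mu+(k+2)\eta\mu.
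\]
For $x\in X^{k+1}$, let $Z(x)$ be the sum of $f$ over the $k+1$ tuples obtained by deleting one coordinate. Then $\E Z=(k+1)\mu$ and $\E Z^2=(k+1)(\mu+k\|\E_1f\|^2)$. By Cauchy--Schwarz,
\[
 \mathbb P(Z>0)\geq\frac{(k+1)\mu}{k-1+(k+2)\eta}.
\]
The tuples with $Z>0$ and a repeated entry have probability at most $(k+1)\mu k/n$. Subtract this, and multiply by $n^{k+1}/(k+1)!$.
\end{proof}

\section{Stresses on induced subcomplexes}\label{sec:stress}

From now on $\Delta$ and $k$ are as in Theorem~\ref{mainthm}, $V$ is the vertex set of $\Delta$, and implied constants depend only on $d$. Let $\kk=\mathbb R$ for a polytope, and let $\kk$ be a sufficiently large field of characteristic two for a sphere. In $R:=\kk[x_v:v\in V]$, fix linear forms
\[
 \theta_i=\sum_vp_i(v)x_v,\qquad0\leq i\leq d,
\]
whose coefficients are algebraically independent over the prime field. The forms $\theta_1,\dots,\theta_d$ are a regular sequence on the Stanley--Reisner ring $R/I_\Delta$. Let $A$ be the quotient. The algebraic $g$-theorem states that
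\begin{equation}\label{eq:lefschetz}
 \theta_0\colon A_{j-1}\longrightarrow A_j\quad\text{is injective for }j\leq d/2.
\end{equation}
See \cite{Stanley} for polytopes and \cite{PP,APP,KaruXiao} for spheres.

For a complex $\Gamma$ on a subset of $V$, an \emph{affine $j$-stress} on $\Gamma$ is a linear functional on $R_j$ that vanishes on the ideal $(\theta_0,\dots,\theta_d)$ and on all monomials whose support is not a face of $\Gamma$. We write $\cS_j(\Gamma)$ for the space of these. For a polytope with generic vertices, they are the usual affine stresses \cite{Lee}, up to rescaling the variables. By \eqref{eq:lefschetz}, $\dim\cS_j(\Delta)=g_j$ for $j\leq d/2$. Note that $\cS_j(\Gamma)\cap\cS_j(\Gamma')=\cS_j(\Gamma\cap\Gamma')$. For $W\subseteq V$, with induced subcomplex $\Delta_W$, set
\[
 \cS_j(W):=\cS_j(\Delta_W),\qquad t(W):=g_k-\dim\cS_k(W).
\]

A linear form $\ell$ acts by $(\ell\circ\omega)(f):=\omega(\ell f)$, and maps $\cS_j(\Gamma)$ to $\cS_{j-1}(\Gamma)$. Fix a monomial order, and let $\init(\omega)$ be the largest monomial on which $\omega\neq0$ does not vanish. If $x_v$ divides it, then $\init(x_v\circ\omega)=\init(\omega)/x_v$. Hence subspaces $B\subseteq R_j^*$ and $B'\subseteq R_{j-1}^*$ with $R_1\circ B\subseteq B'$ satisfy
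\begin{equation}\label{eq:macaulay}
 \partial\init(B)\subseteq\init(B')\qquad\text{and}\qquad\dim B'\geq\partial_j(\dim B).
\end{equation}

\begin{lemma}\label{lem:filter}
For every $W\subseteq V$ there are nonnegative integers $b_v,c_v$, indexed by $v\in V\setminus W$, such that
\[
 \sum_vb_v=t(W),\qquad\sum_vc_v=g_{k+1}-\dim\cS_{k+1}(W),
\]
and such that $b_v\geq\partial_k(c_v)$ and $c_v\leq\dim\cS_k(\st v)$ for all $v$.
\end{lemma}

\begin{proof}
Add the vertices of $V\setminus W$ to $W$ in any order, and let $W_v$ be the set just after $v$ is added. The kernel of $x_v$ on $\cS_j(W_v)$ is $\cS_j(W_v\setminus v)$. Take $b_v:=\dim(x_v\circ\cS_k(W_v))$ and $c_v:=\dim(x_v\circ\cS_{k+1}(W_v))$. The sums telescope, the first inequality is \eqref{eq:macaulay}, and the second holds because $x_v\circ\omega$ is supported on the closed star of $v$.
\end{proof}

\begin{lemma}\label{lem:count}
Let $|W|=w+d+1$ with $w\geq1$, let $1\leq j\leq d$, and let $m_j(W)$ be the number of $j$-subsets of $W$ that are not faces. Then
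\[
 \binom{w+j-1}{j}-\dim\cS_j(W)=\bigl(1+O(1/w)\bigr)m_j(W).
\]
In particular, $\dim\cS_j(W)=f_{j-1}(\Delta_W)+O(w^{j-1})$.
\end{lemma}

\begin{proof}
Restrict the $\theta_i$ to $W$. For every $(d+1)$-subset $Z\subseteq W$, the quotient $\kk[x_v:v\in W]/(\theta_0,\dots,\theta_d)$ is the polynomial ring on the variables in $W\setminus Z$. The left side of the formula is the dimension of the span, in this ring, of the degree-$j$ monomials supported on nonfaces.

Double counting gives $m_i(W)=O(m_j(W)/w)$ for $i<j$, so there are $(1+O(1/w))m_j(W)$ such monomials. On the other hand, the squarefree ones that avoid $Z$ are linearly independent. For a random $Z$, their expected number is $(1-O(1/w))m_j(W)$.
\end{proof}

The next lemma rests on Green's theorem \cite{Green}: if $B$ is a standard graded algebra over an infinite field and $\ell$ is a generic linear form, then $\dim\ell B_{k-1}\geq\partial_k(\dim B_k)$.

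\begin{lemma}\label{lem:cone}
Let $\Lambda$ be a subcomplex of $\lk v$, and let $c:=\dim\cS_k(v*\Lambda)$. Then
\[
 c-\dim\cS_k(\Lambda)\geq\partial_k(c).
\]
If $\Lambda=\lk v$, then $c=g_k(\lk v)$.
\end{lemma}

\begin{proof}
Use $\theta_0$ to eliminate $x_v$. This identifies $\kk[v*\Lambda]/(\theta_0,\dots,\theta_d)$ with the quotient $B$ of $\kk[\Lambda]$ by $d$ generic forms. The variable $x_v$ becomes a linear form $\ell$ whose coefficients are algebraically independent of theirs. Now $\cS_k(v*\Lambda)$ is dual to $B_k$, and $\cS_k(\Lambda)$ is dual to $(B/\ell B)_k$, so Green's theorem gives the inequality. The last statement is \eqref{eq:lefschetz} for the link.
\end{proof}

We can now compare the support of the stresses with the vertices whose links have $g_k>0$.

\begin{lemma}\label{lem:links}
For every $W\subseteq V$, at most $k(d+2)\,t(W)$ vertices $v\notin W$ satisfy $g_k(\lk v)>0$. If $g_{k+1}>0$, then $\nu_k\geq n_k$.
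\end{lemma}

\begin{proof}
Let $Q$ be the set of these vertices, and write $t=t(W)$. By Lemma~\ref{lem:cone}, each $v\in Q$ has a stress $\omega_v\in\cS_k(\st v)$ with $x_v\circ\omega_v\neq0$. As $\kk$ is infinite, there is a linear form $\ell$ in the variables outside $W$ such that $\lambda_v:=\ell\circ\omega_v\neq0$ for all $v\in Q$. Since $\ell$ annihilates $\cS_k(W)$, the stresses $\lambda_v\in\cS_{k-1}(\st v)$ span a space of dimension at most $t$.

Define a functional on $R_k$ by
\[
 \sigma_v(f):=\lambda_v\Bigl(\frac{\partial f}{\partial x_v}\Bigr).
\]
It is nonzero only on monomials that are divisible by $x_v$ and supported on faces. The monomials not involving $x_v$ span $R_{k-1}$ modulo $\theta_0$, so $\lambda_v(m)\neq0$ for one such $m$, and then $\sigma_v(x_vm)\neq0$. A monomial can be the initial monomial of at most $k$ of the $\sigma_v$. Hence there is $Q'\subseteq Q$ with $|Q'|\geq|Q|/k$ for which the $\sigma_v$, $v\in Q'$, are linearly independent.

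By the product rule, $\sigma_v(\theta_if)=p_i(v)\lambda_v(f)$. So $\sum_{v\in Q'}\alpha_v\sigma_v$ is an affine $k$-stress whenever
\[
 \sum_{v\in Q'}\alpha_vp_i(v)\lambda_v=0\qquad\text{for }0\leq i\leq d.
\]
These are at most $(d+1)t$ linear conditions on $\alpha$. The resulting stresses vanish on all monomials in the variables of $W$, so they inject into $\cS_k(\Delta)/\cS_k(W)$. Therefore $|Q'|-(d+1)t\leq t$, which proves the first claim.

If $g_k(\lk v)=0$, then $x_v\circ\cS_{k+1}(\Delta)\subseteq\cS_k(\st v)=0$. So all $(k+1)$-stresses are supported on the other $\nu_k$ vertices. If $g_{k+1}>0$, this forces $\nu_k\geq d+2$ and $g_{k+1}\leq\binom{\nu_k-d+k-1}{k+1}$.
\end{proof}

\section{Proof of main theorem}

Write $\delta:=\delta_k$ and $a:=n_k-d-1$. Macaulay's inequalities give $a\leq g_1$, so $\Delta$ has at least $n_k$ vertices. Since $t(W)$ can only decrease when $W$ grows, part (i) asks for a set of \emph{at most} $n_k$ vertices with $t(W)=O(\delta+1)$.

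\begin{proof}[Proof of Theorem~\ref{mainthm}\textup{(i)}]
For $k=1$ we have $\partial_2(g_2)=a$, and every set of $n_1$ vertices has $t(W)=\delta$. Let $k\geq2$.

We first fix constants. Let $\varepsilon:=\varepsilon_0/2$, with $\varepsilon_0$ from Lemma~\ref{lem:numerics}. There is $0<\kappa<1$ such that
\begin{equation}\label{eq:kappa}
 q+1-(1-z)^\beta\geq(\beta+\kappa)(q+z)
\end{equation}
for all integers $q\geq0$ and all $0\leq z<1$ with $q+z\geq\varepsilon$. For $q=0$, this holds because $1-(1-z)^\beta$ is strictly convex with derivative $\beta$ at zero. For $q\geq1$, the left side is at least $\beta(q+z)+(1-\beta)q$. Set $\eta:=\kappa/12$.

Suppose that (i) fails. Then there is a sequence of complexes $\Delta$ along which
\begin{equation}\label{eq:contra}
 \min_{|W|\leq n_k}\frac{t(W)}{\delta+1}\longrightarrow\infty.
\end{equation}
All asymptotic notation refers to this sequence. As $t(W)\leq g_k$, we have $g_k\to\infty$ and $\delta=o(g_k)$. Hence $a\to\infty$ and
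\[
 g_{k+1}\sim\frac{a^{k+1}}{(k+1)!},\qquad g_k\sim\frac{a^k}{k!}.
\]

\emph{The vertices of large degree.}
By \eqref{eq:macaulay}, the $g_{k+1}$ initial monomials of $\cS_{k+1}(\Delta)$ have a shadow of size at most $g_k$. At most $kg_k$ of them are not squarefree, and the others correspond to $k$-faces. Lemma~\ref{lem:rough} therefore gives a set $U$ with $|U|\sim a$ and $m_{k+1}(U)=o(a^{k+1})$. Then $m_k(U)=o(a^k)$, and $t(U)=o(a^k)$ by Lemma~\ref{lem:count}.

For $v\in V$, let $\deg(v)$ be the number of $k$-subsets of $U$ that are faces of $\lk v$, and set
\[
 X:=\{v\in V:\deg(v)\geq(1-2\eta)a^k/k!\}.
\]
Only $o(a)$ vertices of $U$ lie outside $X$. Also $|X\setminus U|=o(a)$. Otherwise, along a subsequence, we could add $\lceil\xi a\rceil$ of these vertices to $U$ for some fixed $\xi>0$. This would increase the number of $k$-faces by a positive proportion, and Lemma~\ref{lem:count} would give more than $g_{k+1}$ independent $(k+1)$-stresses. Write
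\[
 w:=|X|-d-1,\qquad M:=\dim\cS_k(X),\qquad N:=\dim\cS_{k+1}(X).
\]
Then $w\sim a$ and $N\sim g_{k+1}$. The number $\delta_X:=M-\dk(N)$ is nonnegative by \eqref{eq:macaulay}.

\emph{The vertices outside $X$.}
Take $b_v$ and $c_v$ from Lemma~\ref{lem:filter}, applied to $X$. At most $\deg(v)+O(a^{k-1})$ monomials of degree $k$ are supported on $\st v\cap\Delta_U$. So for every $v\notin X$, and far enough in the sequence,
\[
 c_v\leq\dim\cS_k(\st v)\leq t(U)+\deg(v)+O(a^{k-1})\leq(1-\eta)\dk(N).
\]
Let $v_*$ be a vertex with the largest $c_v$, let $b_*,c_*$ be its two numbers, and set $t':=t(X)-b_*$. If $X=V$, put $b_*=c_*=t'=0$. Applying Lemma~\ref{lem:merge} to \eqref{eq:split}, and using $b_v\geq\partial_k(c_v)$, we obtain
\[
 \delta\geq\delta_X+\bigl(b_*-\partial_k(c_*)\bigr)+\gamma t'-C_1.
\]
The first three terms on the right are nonnegative, so
\begin{equation}\label{eq:three}
 \delta_X,\quad b_*-\partial_k(c_*),\quad t'\qquad\text{are all }O(\delta+1).
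\end{equation}

\emph{The exceptional vertex.}
Suppose that $X\neq V$. We claim that
\begin{equation}\label{eq:exceptional}
 t(X\cup v_*)=O(\delta+1).
\end{equation}
This needs an argument, as the stresses counted by $b_*$ may use other vertices outside $X$. Let $\Lambda:=\lk v_*\cap\Delta_X$, let $c:=\dim\cS_k(v_**\Lambda)$, and let $b:=c-\dim\cS_k(\Lambda)$. We have $b\geq\partial_k(c)$ by Lemma~\ref{lem:cone}. Since $\cS_k(\Lambda)=\cS_k(\st v_*)\cap\cS_k(X)$,
\[
 c-\partial_k(c)\geq\dim\cS_k(\Lambda)\geq c_*-t(X)\geq c_*-\partial_k(c_*)-O(\delta+1).
\]
By subadditivity, $e:=\max\{c_*-c,0\}$ satisfies $e\leq\partial_k(e)+O(\delta+1)$. As $\partial_k(e)=o(e)$, we get $e=O(\delta+1)$. Hence
\[
 b\geq\partial_k(c)\geq\partial_k(c_*)-\partial_k(e)\geq b_*-O(\delta+1).
\]
The quotient $\cS_k(v_**\Lambda)/\cS_k(\Lambda)$ embeds in $\cS_k(X\cup v_*)/\cS_k(X)$, so $t(X\cup v_*)\leq b_*+t'-b$. This proves \eqref{eq:exceptional}.

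\emph{The size of $X$.}
There are an integer $q\geq0$ and a number $0\leq z<1$ with
\[
 N=T_1+\dots+T_{w-q-1}+(1-z)T_{w-q}.
\]
Here $q=o(a)$, and $N\leq g_{k+1}$ implies $a\geq w-q$. We distinguish two cases.

Suppose first that $q+z<\varepsilon$. Then $q=0$ and $a\geq w$. If $a>w$, then $X\cup v_*$ has at most $n_k$ vertices, and \eqref{eq:exceptional} applies. If $a=w$, then $\sum_vc_v\leq zT_w\leq\varepsilon_0(1-z)T_w$. By \eqref{eq:step} and Lemma~\ref{lem:numerics}(ii),
\[
 \dk(g_{k+1})-\dk(N)\leq\tfrac12\partial_k\Bigl(\sum_vc_v\Bigr)+C_0\leq\tfrac12t(X)+C_0.
\]
Now \eqref{eq:split} gives $t(X)\leq2\delta+2C_0$, and $|X|=n_k$.

Suppose next that $y:=q+z\geq\varepsilon$, and put $H:=a^{k-1}/(k-1)!$. By \eqref{eq:asym}, \eqref{eq:step} and \eqref{eq:kappa},
\begin{equation}\label{eq:lexloss}
\begin{aligned}
 T_w-\dk(N)&=T_w-T_{w-q-1}-\partial_k\bigl((1-z)T_{w-q}\bigr)\\
 &\geq(\beta+\kappa-o(1))\,yH.
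\end{aligned}
\end{equation}
Lemma~\ref{lem:count} gives $m_{k+1}(X)\sim ya^k/k!$. Every vertex of $X$ lies in at most $(2\eta+o(1))a^k/k!$ nonfaces of size $k+1$ in $X$. By double counting, it lies in at most $3\eta|X|^{k-1}/(k-1)!$ nonfaces of size $k$. We apply Lemma~\ref{lem:upper} to the latter. With Lemma~\ref{lem:count} and $3(k+2)/k\leq6$, this gives
\begin{equation}\label{eq:trueloss}
 T_w-M=(1+o(1))\,m_k(X)\leq(\beta+6\eta+o(1))\,yH.
\end{equation}
Subtracting \eqref{eq:trueloss} from \eqref{eq:lexloss}, we get $\delta_X\geq(\kappa/2-o(1))yH$. By \eqref{eq:three}, both $yH$ and $H$ are $O(\delta+1)$. Since $\partial_k(c_*)=O(H)$, it follows that $t(X)=O(\delta+1)$. Finally, delete $q$ vertices from $X$. At most $n_k$ remain. Each deletion increases $t$ by at most the number of degree-$k$ monomials on $X$ divisible by the deleted variable, which is $O(H)$. The total increase is $O(yH)=O(\delta+1)$.

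In every case we have found a set of at most $n_k$ vertices with $t=O(\delta+1)$, contradicting \eqref{eq:contra}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}\textup{(ii)} and \textup{(iii)}]
Let $W$ be as in (i). Part (iii) follows from Lemma~\ref{lem:links}. Part (ii) is trivial if $n_k$ is bounded or $\delta\geq n_k^k$. So assume that $n_k$ is large and $\delta<n_k^k$, in which case $g_k\leq2n_k^k$.

Apply Lemma~\ref{lem:filter} to $W$. We have $c_v\leq g_k$, and $c_v^{(k-1)/k}=O(b_v)$ whenever $c_v>0$. Thus $c_v=O(g_k^{1/k}b_v)=O(n_kb_v)$. By the minimality of $n_k$,
\[
 \binom{a+k}{k+1}-\dim\cS_{k+1}(W)\leq\binom{a+k-1}{k}+\sum_vc_v=O\bigl(n_k^k+n_k(\delta+1)\bigr).
\]
Lemma~\ref{lem:count} gives the same bound for $m_{k+1}(W)$.
\end{proof}

\section{Maximal growth}\label{sec:equality}

We use two theorems of Gotzmann \cite{Gotzmann}, see also \cite[Section~4.3]{BH}. First, the Hilbert polynomial of a standard graded algebra has a unique expression
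\begin{equation}\label{eq:gotzmann}
 \sum_{l=1}^r\binom{x+e_l-l+1}{e_l},\qquad e_1\geq\dots\geq e_r\geq0.
\end{equation}
Second, suppose that an ideal is generated in degrees at most $k$, and that the Hilbert function $h$ of its quotient satisfies $h(k+1)=h(k)^{\langle k\rangle}$. Then $h(i+1)=h(i)^{\langle i\rangle}$ for all $i\geq k$. In particular, the lexicographic ideal with the same Hilbert function is generated in degrees at most $k$. It is therefore $k$-regular, and so is the original ideal, whose graded Betti numbers are no larger \cite{Pardue}.

\begin{proof}[Proof of Theorem~\ref{thm:equality}]
Write $I:=I_\Delta$ and $J:=I_\Gamma$, so that $J$ is generated by the elements of $I$ of degree at most $k$. Bars denote images in the polynomial ring $\bar R:=R/(\theta)$, where $\theta=(\theta_0,\dots,\theta_d)$. The algebra $\bar R/\bar J$ has dimension $g_k$ in degree $k$, and at least $g_{k+1}$ in degree $k+1$. By Macaulay's theorem the latter dimension is exactly $g_{k+1}$. Hence $\bar J$ is $k$-regular, and the Hilbert polynomial of $\bar R/\bar J$ is \eqref{eq:gotzmann} with
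\[
 (e_1,\dots,e_r)=(a_k-k,\dots,a_j-j).
\]

We show that $\theta$ is a regular sequence on $R/J$, that is, that the Koszul homology
\[
 H_1(\theta;R/J)=\ker\bigl(J/(\theta)J\to\bar J\bigr)
\]
vanishes. This module is a quotient of the module of syzygies among the images in $\bar J$ of the generators of $J$. As $\bar J$ is $k$-regular, it is generated in degrees at most $k+1$. Consider the exact sequence
\[
 H_1(\theta;I/J)\to H_1(\theta;R/J)\to H_1(\theta;R/I)\to H_0(\theta;I/J)\to\bar I/\bar J\to0.
\]
The first term vanishes in degrees at most $k+1$, because $I/J$ vanishes in degrees at most $k$. The third term vanishes in degrees at most $k+1$ by \eqref{eq:lefschetz}. Thus $H_1(\theta;R/J)=0$. In degree $k+1$, the sequence also gives $(I/J)_{k+1}\cong(\bar I/\bar J)_{k+1}=0$, which proves (i).

It follows that $R/J$ has depth at least $d+1$, so the $d$-skeleton of $\Gamma$ is Cohen--Macaulay of dimension $d$. Moreover, $J$ has the same graded Betti numbers as $\bar J$ and is $k$-regular. By Hochster's formula \cite[Theorem~5.5.1]{BH}, the induced subcomplexes of $\Gamma$ have no reduced homology in dimensions $\geq k-1$. The Cohen--Macaulay property excludes reduced homology of $\Gamma$ below dimension $d$. This proves (ii).

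For (iii), divide $\bar R/\bar J$ by $e$ further general linear forms. The Hilbert polynomial $h_e$ of the quotient is obtained from \eqref{eq:gotzmann} by subtracting $e$ from every $e_l$ and omitting the terms where the result is negative. Its number of constant terms is thus the number of $l$ with $e_l=e$.

Suppose that $\Gamma$ has $s$ facets with $d+2+e$ vertices. The coordinate subspace of such a facet contains exactly one projective point on which all $d+1+e$ forms vanish. The support of this point is the whole facet, so it is an isolated point of the scheme defined by the quotient. Removing these $s$ points leaves a scheme with Hilbert polynomial $h_e-s'$ for some $s'\geq s$. Appending $s'$ constant terms to its expression \eqref{eq:gotzmann} gives an expression for $h_e$. By uniqueness, $h_e$ has at least $s$ constant terms. For $e=e_1$, both numbers in (iii) equal the multiplicity of $R/J$.

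For (iv), let $\Gamma'$ be generated by the facets with more than $d+1$ vertices. The module $I_{\Gamma'}/J$ is supported on coordinate subspaces of dimension $d+1$, on each of which $\theta$ vanishes only at the origin. Hence $\bar I_{\Gamma'}/\bar J$ has finite length. Since $\bar J$ is $k$-regular, every submodule of finite length in $\bar R/\bar J$ vanishes in degrees at least $k$. Therefore $\cS_k(\Gamma')=\cS_k(\Gamma)=\cS_k(\Delta)$.
\end{proof}

\section{Smooth approximation}\label{sec:smooth}

We end with the setting of Kalai's conjecture. Theorem~\ref{mainthm} implies that a sphere with small defect cannot carry many stresses in two distant places.

\begin{proposition}\label{prop:separated}
Let $\Delta$ and $k$ be as in Theorem~\ref{mainthm}. If $Y,Z\subseteq V$ have graph distance at least three, then
\[
 \min\{\dim\cS_k(Y),\dim\cS_k(Z)\}=O(\delta_k+1).
\]
\end{proposition}

\begin{proof}
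Write $n=n_k$ and $\delta=\delta_k$. As $g_k\leq n^k+\delta$, we may assume that $\delta\leq n^k$. Let $W$ be as in Theorem~\ref{mainthm}. By part (ii) and double counting, $W$ contains $O(n+\delta n^{2-k})$ nonedges. So the number $s$ of its vertices that lie in at least $n/3$ of these nonedges is $O(1+\delta n^{1-k})$, and $s^k=O(\delta+1)$.

Any two of the other vertices of $W$ have distance at most two. Thus one of the two sets, say $Y$, meets $W$ in at most $s$ vertices, and
\[
 \dim\cS_k(Y)\leq t(W)+\dim\cS_k(Y\cap W)\leq t(W)+s^k=O(\delta+1).\qedhere
\]
\end{proof}

Given $s$ nonzero stresses whose supports have pairwise distance at least three, we can divide them into two halves and obtain $s=O(\delta_k+1)$. Up to the constant, this is the inequality from which Hakavuori \cite{Hakavuori} deduces the second part of Kalai's conjecture. The conjecture also has a converse.

\begin{proposition}
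Let $K\subseteq\mathbb R^d$ be a $C^1$ convex body, where $d\geq4$, and let $r:=\lfloor\frac d2\rfloor$. A sequence $g^{(n)}$ of $g$-vectors of simplicial $d$-polytopes can be realized by simplicial polytopes converging to $K$ if and only if
\[
 g_r^{(n)}\longrightarrow\infty\qquad\text{and}\qquad\delta_k(g^{(n)})\longrightarrow\infty\quad\text{for }1\leq k<r.
\]
\end{proposition}

\begin{proof}
Necessity is due to Adiprasito--Nevo--Samper \cite{ANS} and Hakavuori \cite{Hakavuori}. For sufficiency, fix a simplicial polytope $P$ close to $K$. Define $g'_0:=1$, $g'_1:=g_1^{(n)}-g_1(P)-1$, and $g'_k:=g^{(n)}_k-g_k(P)$ for $2\leq k\leq r$. For large $n$, all these numbers are nonnegative, and
\[
 g'_k\geq\dk\bigl(g^{(n)}_{k+1}\bigr)\geq\dk(g'_{k+1})\qquad\text{for }1\leq k<r.
\]
By \cite{BilleraLee}, $g'$ is the $g$-vector of a simplicial polytope $Q$.

Choose a facet $F$ of $P$ and a point $x$ just beyond it. After a projective transformation, $Q$ has $F$ as a facet and lies in the simplex spanned by $F$ and $x$. Then $P\cup Q$ is a convex realization of the connected sum, its $g$-vector is $g^{(n)}$, and it is as close to $P$ as we wish. Letting $P$ tend to $K$ slowly enough gives the required sequence.
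\end{proof}

\section*{Declaration of AI usage}
The results, proofs and text of this paper were produced by an AI system.

\end{document}
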